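\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\nvee}{\mathfrak{n}^\vee}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\bSch}{\overline{\mathrm{Sch}}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\Vin}{\mathrm{Vin}}
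\newcommand{\oVin}{{}_0\mathrm{Vin}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Equivariant multiplicities and Schieder's conjecture]
{Equivariant multiplicities of Mirkovi\'c-Vilonen cycles and Schieder's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a complex reductive group $G$, Schieder put a bialgebra structure on the top compactly
supported cohomology of the intersections of opposite semiinfinite orbits in the affine
Grassmannian. He conjectured that the result is the enveloping algebra $U(\nvee)$ of the
Langlands dual maximal nilpotent subalgebra. Finkelberg, Krylov and Mirkovi\'c proved this by
means of the geometric Satake equivalence. We give a short direct proof. Multiplication by a
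simple generator is dual to taking a hyperplane section. As a consequence, the equivariant
multiplicity of a Mirkovi\'c-Vilonen cycle can have a pole along a root hyperplane only if the
corresponding root vector is nonzero in the bialgebra. A single Schubert variety has all these
poles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
\label{toy}
Let a torus act on a variety with an attractive fixed point. If the point is smooth, its
equivariant multiplicity is the inverse of the product of the tangent weights. In general the
multiplicity can be found by cutting with invariant hyperplanes. Take for example the plane
$\BP^2$, with tangent weights $a,a+b$ at its lowest fixed point, and the quadric
$\BP^1\times\BP^1$, with tangent weights $a,b$. In both cases the invariant hyperplane that misses
the highest fixed point has a local equation of weight $a+b$. It cuts one line on the plane and
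two lines on the quadric, so the multiplicities are
\begin{equation*}
\frac1{a+b}\cdot\frac1a\qquad\text{and}\qquad
\frac1{a+b}\Big(\frac1a+\frac1b\Big)=\frac1{ab}.
\end{equation*}
On the quadric the steps $a$ and $b$ can be made in either order, and the pole along $a+b=0$
cancels. On the plane only one order is possible, and the pole remains. In this sense a pole
detects a nonzero commutator. We apply this observation to the affine Grassmannian.

\subsection{}
\label{setup}
Let $G$ be a connected complex reductive group with opposite Borel subgroups $B=TN$ and
$B_-=TN_-$. Write $\Lambda\subset\ft=\operatorname{Lie}T$ for the coweight lattice, $R^+$ for the
set of positive coroots, and $\alpha_i$, $i\in I$, for the simple ones. The root corresponding to
a coroot $\alpha$ is $\alpha^\vee$, and $2\rho$ is the sum of the positive coroots. The $\alpha_i$
generate a monoid $\Lambda^\pos$, and $\mu\geq\nu$ means $\mu-\nu\in\Lambda^\pos$. The height of
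$\theta=\sum n_i\alpha_i$ is $|\theta|=\sum n_i$. The positive nilpotent subalgebra
$\nvee=\bigoplus_{\alpha\in R^+}\nvee_\alpha$ of the Langlands dual Lie algebra is graded by
$\Lambda^\pos$.

Put $\CO=\BC[[z]]$, $\CK=\BC((z))$ and $\Gr=G(\CK)/G(\CO)$. A coweight $\nu$ gives an element
$z^\nu\in T(\CK)$ and a point $z^\nu\in\Gr$. The $N(\CK)$-orbit of this point is $S_\nu$, and its
$N_-(\CK)$-orbit is $T_\nu$.

\begin{defn}
For $\theta\in\Lambda^\pos$ let $\Sch_\theta=S_\theta\cap T_0$ and
$\bSch_\theta=\ol S_\theta\cap\ol T_0$, with their reduced structures. Let
$\CA_\theta=H^{2|\theta|}_c(\Sch_\theta,\BC)$ and $\CA=\bigoplus_\theta\CA_\theta$.
\end{defn}

Schieder~\cite[\S6]{s2} made $\CA$ into a graded bialgebra. The coproduct comes from the
factorization of zastava spaces, and the product from the Vinberg degeneration of $G$. He
conjectured that {\em the bialgebra $\CA$ is isomorphic to $U(\nvee)$}.

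The conjecture is the main theorem of Finkelberg, Krylov and Mirkovi\'c~\cite{fkm}, and theirs is
the only proof known to us. They construct a degeneration of the Beilinson-Drinfeld Grassmannian
and prove that it is ind-projective, using a properness theorem of Gaitsgory. With its one-,
two- and three-parameter versions they make $\CA$ act on the fiber functor of the Satake category,
compatibly with tensor products. They conclude by Tannakian duality and the computation of the
primitive elements of $\CA$ in~\cite{ffkm}. Our purpose is to prove the same theorem without any
of these steps.

\subsection{}
We start from the two facts that led to the conjecture, both of which are also used
in~\cite{fkm}: $\CA$ is a bialgebra, and it has the same graded dimension as $U(\nvee)$. Let $e_i$
be the natural generator of the line $\CA_{\alpha_i}$, and let $\fl\subset\CA$ be the Lie algebra
generated by the $e_i$. It follows formally that $U(\fl)\subset\CA$ and that $\fl$ is a quotient
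of $\nvee$. The real problem is to show that no root vector dies in this quotient.

One application of the commutativity of the intersection of two Cartier divisors shows that
multiplication by the $e_i$ is dual to taking hyperplane sections of the components of
$\bSch_\theta$. Hence the equivariant multiplicities of these components satisfy a recursion
in $\CA$. The recursion is solved by exponentials of elements of $\fl$, so a pole along
$\alpha^\vee=0$ is possible only if $\fl_\alpha\neq0$. On the other hand, a translate of the
Schubert variety $\ol\Gr{}^{2\rho}$ is such a component. It is smooth at its lowest fixed point,
and every root occurs, up to sign, as a tangent weight there. Thus $\fl=\nvee$. For $G=SL_3$ and
$\alpha=\alpha_1+\alpha_2$ the pole is already seen on the plane of~\S\ref{toy}.

\begin{rem}
(a) The closest earlier work is that of Baumann, Kamnitzer and Knutson~\cite{bkk}. They start with
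the action of $\nvee$ provided by the geometric Satake equivalence. They prove that the Chevalley
generators act on Mirkovi\'c-Vilonen cycles by hyperplane sections, and that the equivariant
multiplicities are matrix coefficients of the unipotent element conjugating a regular semisimple
element $h$ to $h$ plus a principal nilpotent. Propositions~\ref{chevalley} and~\ref{recursion}
and the element $u$ in Lemma~\ref{poles} are modelled on these results. We do not use the results
themselves. We prove the hyperplane formula directly for Schieder's product, and then argue in the
opposite direction, recovering the Lie algebra from the poles.

(b) The computation of equivariant invariants by iterated hyperplane sections is taken from
Knutson~\cite{kn}. A Hopf algebra structure on the span of Mirkovi\'c-Vilonen cycles was already
proposed by Anderson~\cite{an}. The relation between Schieder's product and the graph of a
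$\BG_m$-action is from~\cite{fkm}. The little of it that we need is proved from the definitions
in~\S\S\ref{loops} and~\ref{constants}.

(c) Besides the conjecture, \cite{fkm} contains further results on the interpolation
Grassmannian, the fiber functor and integral forms. We neither use nor reprove them.
\end{rem}

\subsection{}
Section~\ref{two} recalls Schieder's construction and states the facts about it that we quote.
In~\S\ref{three} we prove the hyperplane formula. In~\S\ref{four} we study the poles and deduce
the conjecture (Theorem~\ref{main}). In these three sections $[G,G]$ is simply connected, as
in~\cite{s2}. The restriction is removed in~\S\ref{five}.

\section{Review of Schieder's construction}
\label{two}

Until~\S\ref{five} the group $[G,G]$ is simply connected. Thus $\nu\in\Lambda$ lies in
$\Lambda^\pos$ if and only if $\langle\omega,\nu\rangle\geq0$ for all dominant weights $\omega$.
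The center of $G$ acts trivially on $\Gr$, so the cocharacter $\rho$ of the adjoint torus defines
an action of $\BG_m$ on $\Gr$.

\subsection{Mirkovi\'c-Vilonen cycles}
\label{mv}
The following facts are standard; see~\cite[\S3]{mv}, \cite[\S6]{bfgm} and~\cite[\S3]{bag}.
The orbits $S_\nu$ partition $\Gr$, and so do the orbits $T_\nu$. A point $y$ lies in $S_\nu$
(resp.\ $T_\nu$) if and only if $\rho(t)y\to z^\nu$ as $t\to0$ (resp.\ $t\to\infty$). We have
$\ol S_\nu=\bigsqcup_{\mu\leq\nu}S_\mu$ and $\ol T_\nu=\bigsqcup_{\mu\geq\nu}T_\mu$. The
intersection $S_\mu\cap T_\nu$ is empty unless $\mu\geq\nu$, and then it equals
$z^\nu\Sch_{\mu-\nu}$. The variety $\bSch_\theta$ is projective, and $\Sch_\theta$ has pure
dimension $|\theta|$. In particular $\bSch_\theta\setminus\Sch_\theta$ has smaller dimension.

The closures of the irreducible components of $\Sch_\theta$ are the {\em MV cycles of weight
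$\theta$}. They are $T$-stable and form a finite set $\MV_\theta$. Integration over the components
identifies $\CA_\theta$ with the space of functions on $\MV_\theta$. The number of MV cycles is
given by Kostant's partition function (see also~\cite[Theorem~4.2]{ka} for an explicit
parametrization):
\begin{equation}
\label{count}
\dim\CA_\theta=\dim U(\nvee)_\theta.
\end{equation}

Let $x_{-i}$ be the root subgroup of $-\alpha_i^\vee$. A computation in $SL_2$ shows that the
affine line $\{x_{-i}(az^{-1})z^0: a\in\BC\}\subset T_0$ lies in $S_{\alpha_i}$, except for its
origin. Its closure $C_i$, obtained by adding the point $z^{\alpha_i}$, is the only MV cycle of
weight $\alpha_i$. We define $e_i\in\CA_{\alpha_i}$ by $e_i(C_i)=1$.

\subsection{The Vinberg semigroup}
\label{vinberg}
Let $t\colon\Vin\to\BA^1$ be the restriction of the Vinberg semigroup of $G$ to the principal
line. It is an affine variety on which $G$ acts fiberwise from the left and from the right. Its
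fiber over $1$ is $G$. We need three of its basic properties; see~\cite{v}
and~\cite[Appendix~D]{dg1}.

(V1) For a dominant weight $\omega$, the irreducible representation $V^\omega$ of $G$ extends to a
$G\times G$-equivariant map $\Vin\to\End V^\omega$. The matrix entries of these maps, together
with $t$, generate $\BC[\Vin]$. The {\em nondegenerate locus} $\oVin$, where all these maps are
nonzero, is open.

(V2) There is a section $\fs\colon\BA^1\to\oVin$ such that $\fs(t)$ acts by
$t^{\langle\gamma,\rho\rangle}$ on the weight space of weight $\omega-\gamma$ in $V^\omega$.

(V3) Let $f_\omega\in\BC[\Vin]$ be the diagonal matrix entry at the highest weight of $V^\omega$.
The map $(n,t,b)\mapsto n\fs(t)b$ is an isomorphism from $N_-\times\BA^1\times B$ onto the open
subset where no $f_\omega$ vanishes.

\subsection{The Schieder bialgebra}
\label{bialgebra}
Fix a smooth projective curve $X$, a point $x\in X$, and a formal coordinate $z$ at $x$. A map
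from $X$ to the stack $N_-\backslash\oVin/B$ consists of a number $t$, a $B$-bundle, an
$N_-$-bundle, and a section $\varphi$ of the associated bundle with fiber $\oVin|_t$. Each
$f_\omega(\varphi)$ is then a section of a line bundle on $X$. Schieder's defect-free local model
parametrizes the maps for which these sections are nonzero. Let
\begin{equation*}
\pi\colon Q_\theta\to\BA^1
\end{equation*}
be the part of it where $f_\omega(\varphi)$ has divisor $\langle\omega,\theta\rangle\cdot x$ for
every $\omega$. Since only its cohomology matters, we give $Q_\theta$ the reduced structure. This
family is trivial over $\BG_m$ with fiber $\Sch_\theta$, and its zero fiber is
$\bigsqcup_{0\leq\nu\leq\theta}\Sch_{\theta-\nu}\times\Sch_\nu$. These identifications are spelled
out in~\S\ref{loops}. The {\em product}
$\bigoplus_\nu\CA_{\theta-\nu}\otimes\CA_\nu\to\CA_\theta$ is the cospecialization map of the
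sheaf $R^{2|\theta|}\pi_!\BC$, from its stalk at $0$ to its stalk at $1$. (The convention for the
order of the two factors is immaterial, since $U(\nvee)$ has an antiautomorphism fixing the
Chevalley generators.)

The {\em coproduct} $\Delta\colon\CA_{\theta_1+\theta_2}\to\CA_{\theta_1}\otimes\CA_{\theta_2}$ is
the cospecialization map for another part of the local model. There $t=1$, and the divisor
$\theta_1\cdot x+\theta_2\cdot x'$ moves with $x'\in X$. All that we use about $\Delta$ is
contained in the next statement.

\begin{thm}[{Schieder~\cite[\S6]{s2}}]
\label{schieder}
These operations make $\CA$ a $\Lambda^\pos$-graded bialgebra. Its unit is the function
$1\in\CA_0=\BC$.
\end{thm}

\section{Degeneration of the diagonal of a Mirkovi\'c-Vilonen cycle}
\label{three}

In this section $\theta\in\Lambda^\pos$ is fixed, and $d=|\theta|$.

\subsection{The family $Q_\theta$ in terms of loops}
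\label{loops}
Let $F\subset\Gr\times\Gr\times\BA^1$ consist of the triples $(y_1,y_2,t)$, $y_k=g_kG(\CO)$, such
that
\begin{equation*}
g_2^{-1}\fs(t)g_1\in\Vin(\CO)\subset\Vin(\CK).
\end{equation*}
This is a closed condition, because $\Vin$ is affine. Let $F^\circ\subset F$ be the open subset
where the value of $g_2^{-1}\fs(t)g_1$ at $z=0$ lies in $\oVin$.

\begin{lem}
\label{family}
\textup{(a)} Over $\BG_m$, both $F$ and $F^\circ$ are the graph $\{y_1=\rho(t)y_2\}$.

\textup{(b)} As sets, the zero fibers are $F_0=\bigcup_\nu\ol T_\nu\times\ol S_\nu$ and
$F^\circ_0=\bigsqcup_\nu T_\nu\times S_\nu$.

\textup{(c)} $Q_\theta$ is isomorphic over $\BA^1$ to the locally closed subvariety
$F^\circ\cap(S_\theta\times T_0\times\BA^1)$.
\end{lem}

\begin{proof}
By (V1), both conditions can be tested in the representations $V^\omega$.

(a) Let $\tau\in T$ lift $\rho(t)$. By (V2), $\fs(t)$ acts on each $V^\omega$ as a nonzero
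multiple of $\tau^{-1}$. So both conditions say that $g_2^{-1}\tau^{-1}g_1\in G(\CO)$.

(b) Choose $g_1=n_-z^{\nu_1}$ and $g_2=nz^{\nu_2}$ with $n_-\in N_-(\CK)$ and $n\in N(\CK)$. On
$V^\omega$ the operator $\fs(0)$ is the projection to the highest weight line, whence
$g_2^{-1}\fs(0)g_1=z^{\langle\omega,\nu_1-\nu_2\rangle}\fs(0)$. This is regular for all $\omega$
exactly when $\nu_1\geq\nu_2$. It is in addition nonzero at $z=0$ for all $\omega$ exactly when
$\nu_1=\nu_2$.

(c) Take a point of $Q_\theta$, with values in any test scheme. Away from $x$ no
$f_\omega(\varphi)$ vanishes. By (V3), the two bundles have unique trivializations over
$X\setminus\{x\}$ in which $\varphi=\fs(t)$. Bundles with such trivializations are the same as
points $g_1B(\CO)$ and $g_2N_-(\CO)$ of the affine Grassmannians of $B$ and $N_-$. The latter
Grassmannian is $T_0$. On the punctured disc at $x$ the section $\varphi$ becomes
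$g_2^{-1}\fs(t)g_1$. So it extends over $x$, with values in $\oVin$, exactly under the condition
that defines $F^\circ$. Finally, $f_\omega(g_2^{-1}\fs(t)g_1)=\omega(g_1)$. So the condition on
divisors says that $g_1$ maps to $z^\theta$ in the affine Grassmannian of $T$, that is,
$g_1B(\CO)$ is a point of $S_\theta$.
\end{proof}

Thus the fiber of $Q_\theta$ over $1$ is the diagonal copy of $\Sch_\theta$, and its fiber over
$0$ is
\begin{equation}
\label{zero fiber}
\bigsqcup_{0\leq\nu\leq\theta}(S_\theta\cap T_\nu)\times(S_\nu\cap T_0)=
\bigsqcup_{0\leq\nu\leq\theta}z^\nu\Sch_{\theta-\nu}\times\Sch_\nu.
\end{equation}
These are the identifications used in~\S\ref{bialgebra}.

\subsection{The structure constants}
\label{constants}
For a $T$-stable irreducible closed subvariety $Z\subset\bSch_\theta$, let
\begin{equation*}
\Gamma_Z=\ol{\{(\rho(t)y,y,t): y\in Z,\ t\neq0\}}\subset Z\times Z\times\BA^1.
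\end{equation*}
This is an irreducible variety, flat over $\BA^1$. By Lemma~\ref{family}(a) it lies in $F$.

Let $Z\in\MV_\theta$. The scheme-theoretic zero fiber $\Gamma_{Z,0}$ has pure dimension $d$. By
Lemma~\ref{family}(b) it is supported on the $d$-dimensional variety
$\bigcup_{0\leq\nu\leq\theta}z^\nu\bSch_{\theta-\nu}\times\bSch_\nu$. Therefore its fundamental
cycle has the form
\begin{equation}
\label{limit}
[\Gamma_{Z,0}]=\sum_{0\leq\nu\leq\theta}\ \sum_{Z_1\in\MV_{\theta-\nu},\ Z_2\in\MV_\nu}
m(Z;Z_1,Z_2)\,[z^\nu Z_1\times Z_2].
\end{equation}

\begin{prop}
\label{product}
For $a\in\CA_{\theta-\nu}$, $b\in\CA_\nu$ and $Z\in\MV_\theta$ we have
\begin{equation*}
(ab)(Z)=\sum_{Z_1\in\MV_{\theta-\nu},\ Z_2\in\MV_\nu}m(Z;Z_1,Z_2)\,a(Z_1)\,b(Z_2).
\end{equation*}
\end{prop}

\begin{proof}
By Lemma~\ref{family}, the intersection $Q_Z=\Gamma_Z\cap Q_\theta$ is closed in $Q_\theta$. It is
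locally closed and dense in $\Gamma_Z$, hence open there. By~\eqref{zero fiber} it contains the
generic point of every component of~\eqref{limit}. So $Q_Z\to\BA^1$ is flat of relative dimension
$d$, its fiber over $1$ is $Z\cap\Sch_\theta$, and the cycle of its fiber over $0$ is the
restriction of~\eqref{limit}.

Restriction to $Q_Z$, followed by the trace map of this flat
family~\cite[Th\'eor\`eme~2.9]{de}, is a morphism of sheaves $R^{2d}\pi_!\BC\to\BC_{\BA^1}$. On
each stalk it is integration over the fundamental cycle of the fiber of $Q_Z$. A morphism of
sheaves commutes with cospecialization, and this is the asserted formula.
\end{proof}

\begin{rem}
The introduction of~\cite{fkm} describes the product by means of the Drinfeld-Gaitsgory
interpolation of $\bSch_\theta$ instead of $Q_\theta$. Since $\bSch_\theta$ embeds equivariantly
into a projective space, this interpolation is also locally closed in
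$\bSch_\theta\times\bSch_\theta\times\BA^1$. It is the graph of the action over $\BG_m$, and its
zero fiber is $\bigsqcup_\nu(\ol S_\theta\cap T_\nu)\times(S_\nu\cap\ol T_0)$;
see~\cite[\S\S2.2, 2.5]{dg2}. So the proof above applies to it as well, and the two products
agree. Using $2\rho$ in place of $\rho$ pulls $\Gamma_Z$ back along $t\mapsto t^2$, which does not
change the zero fiber.
\end{rem}

\subsection{Hyperplane sections}
\label{sections}
Fix an embedding $G\subset SL(E)$, the same for all $\theta$. Put
$(\mu,\nu)=\sum_\chi\langle\chi,\mu\rangle\langle\chi,\nu\rangle$, where $\chi$ runs over the
weights of $E$ with multiplicities. This form on $\Lambda$ is positive definite and invariant
under the Weyl group. Hence
\begin{equation}
\label{form}
(\alpha,\cdot)=q_\alpha\alpha^\vee\quad\text{for }\alpha\in R^+,\qquad\text{where }
q_\alpha=(\alpha,\alpha)/2>0.
\end{equation}
We write $q_i=q_{\alpha_i}$.

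For $n\gg0$, the map $gG(\CO)\mapsto gE[[z]]/z^nE[[z]]$ embeds $\bSch_\theta$ into a Grassmannian
of subspaces of $z^{-n}E[[z]]/z^nE[[z]]$. Composing with the Pl\"ucker embedding, we get a
$T$-equivariant embedding into a projective space. For $0\leq\mu\leq\theta$, the point $z^\mu$
goes to a coordinate line of weight
$\sum_\chi(n-\langle\chi,\mu\rangle)\chi=-(\mu,\cdot)$. Let $\sigma_\mu$ be the corresponding
Pl\"ucker coordinate.

\begin{lem}
\label{boundary}
Inside $\bSch_\theta$ we have $S_\mu=\ol S_\mu\cap\{\sigma_\mu\neq0\}$ and
$T_\mu=\ol T_\mu\cap\{\sigma_\mu\neq0\}$.
\end{lem}

\begin{proof}
Let a vector $v$ represent a point of $S_\nu$, and decompose it into $2\rho$-weight vectors. The
point flows to $z^\nu$ as $t\to0$. So the lowest component of $v$ spans the line $z^\nu$ and has
weight $-(\nu,2\rho)$. Hence $\sigma_\nu(v)\neq0$. For $\mu>\nu$ we have
$-(\mu,2\rho)<-(\nu,2\rho)$ by~\eqref{form}, so $\sigma_\mu(v)=0$. For $T_\nu$, use the highest
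component.
\end{proof}

\begin{prop}
\label{chevalley}
Let $Z\in\MV_\theta$ and $Z'\in\MV_\mu$, where $\mu=\theta-\alpha_i$. Then
\begin{equation*}
\ord_{Z'}(\sigma_\theta|_Z)=q_i\,m(Z;C_i,Z'),
\end{equation*}
where the left side is understood to be $0$ if $Z'\not\subset Z$.
\end{prop}

\begin{proof}
If $Z'\not\subset Z$, both sides vanish. So let $Z'\subset Z$. By Lemma~\ref{boundary}, $Z'$ is a
component of the divisor $Z\cap\{\sigma_\theta=0\}$.

On $\Gamma_Z$ consider the effective Cartier divisors $\Gamma_{Z,0}=\{t=0\}$ and
$H=\{\sigma_\theta(y_1)=0\}$. They have no common component, since every $z^\nu Z_1$
in~\eqref{limit} meets $S_\theta$. By~\cite[Theorem~2.4]{fu} we have an equality of
$(d-1)$-cycles
\begin{equation*}
\Gamma_{Z,0}\cdot[H]=H\cdot[\Gamma_{Z,0}].
\end{equation*}
We compare the coefficients of $Y=\{z^\mu\}\times Z'\times\{0\}$.

{\em The left side.} The coordinates $(y_1,t)$ identify $\Gamma_Z\setminus\Gamma_{Z,0}$ with
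$Z\times\BG_m$. Hence $[H]=\sum_D\ord_D(\sigma_\theta|_Z)[\Gamma_D]$, where $D$ runs over the
components of $Z\cap\{\sigma_\theta=0\}$. If $Y\subset\Gamma_D$, then $Z'\subset D$, so $D=Z'$.
The variety $Z'\cap S_\mu$ is affine by Lemma~\ref{boundary}, and $\rho(t)$ contracts it to
$z^\mu$. So the map $(y,t)\mapsto\rho(t)y$ extends to a morphism on $(Z'\cap S_\mu)\times\BA^1$.
The graph of this morphism is the open part $\{y_2\in S_\mu\}$ of $\Gamma_{Z'}$, and its zero
fiber is reduced and dense in $Y$. So $t$ vanishes to order one along $Y$ in $\Gamma_{Z'}$, and
the coefficient is $\ord_{Z'}(\sigma_\theta|_Z)$.

{\em The right side.} Suppose that a term $z^\nu Z_1\times Z_2$ of~\eqref{limit} contains $Y$.
Then $z^\mu\in\ol T_\nu$ and $Z'\subset\ol S_\nu$, so $\nu=\mu$. It follows that $Z_1=C_i$ and
$Z_2=Z'$. The coefficient is therefore $m(Z;C_i,Z')$ times the order of vanishing of
$\sigma_\theta/\sigma_\mu$ at the origin of the affine line $z^\mu C_i\cap T_\mu$. The torus
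scales the coordinate $a$ of~\S\ref{mv} on this line by the character $-\alpha_i^\vee$. It scales
the values of the nonzero function $\sigma_\theta/\sigma_\mu$ by
$-(\alpha_i,\cdot)=-q_i\alpha_i^\vee$. So this function is a constant multiple of $a^{q_i}$, and
the order is $q_i$.
\end{proof}

\section{The poles of equivariant multiplicities}
\label{four}

\subsection{The recursion}
Let $A=\bigoplus_{k\geq0}A_k$ be a finitely generated graded domain of dimension $d$ with
$A_0=\BC$. Put
\begin{equation*}
\mult A=\lim_{s\to1}\,(1-s)^d\sum_k(\dim A_k)s^k.
\end{equation*}
For a polynomial ring with generators of degrees $k_1,\dots,k_d$ this is $1/(k_1\cdots k_d)$. If
$f\neq0$ is homogeneous of degree $k>0$, then
\begin{equation}
\label{hilbert}
k\cdot\mult A=\sum_{\mathfrak p}\ord_{\mathfrak p}(f)\,\mult(A/\mathfrak p),
\end{equation}
where $\mathfrak p$ runs over the minimal primes of $f$. Indeed, the Hilbert series of $A/fA$ is
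that of $A$ times $1-s^k$. On the other hand, $A/fA$ has a finite filtration whose quotients are
shifts of modules $A/\mathfrak p$ with $\mathfrak p$ a homogeneous prime. A minimal prime occurs
$\ord_{\mathfrak p}(f)$ times, and the other primes give poles of order less than $d-1$ at $s=1$.

Let $h\in\Lambda$ be strictly dominant, and let $Z\in\MV_\theta$. The variety $Z\cap T_0$ is
affine by Lemma~\ref{boundary}, and $h(c)^{-1}$ contracts it to $z^0$ as $c\to0$. This action
gives $\BC[Z\cap T_0]$ a grading of the above kind. Define $\eps_\theta(h)\in\CA_\theta$ by
\begin{equation*}
\eps_\theta(h)(Z)=\mult\BC[Z\cap T_0].
\end{equation*}
Up to sign, this is the value at $h$ of the equivariant multiplicity of $Z$ at
$z^0$, cf.~\cite[\S4]{bri}.

\begin{prop}
\label{recursion}
We have $\eps_0(h)=1$ and
\begin{equation}
\label{rec}
(\theta,h)\,\eps_\theta(h)=\sum_{i:\ \alpha_i\leq\theta}q_i\,e_i\cdot\eps_{\theta-\alpha_i}(h).
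\end{equation}
\end{prop}

\begin{proof}
The case $\theta=0$ is clear. Let $\theta\neq0$ and $Z\in\MV_\theta$. The function
$\sigma_\theta/\sigma_0$ on $Z\cap T_0$ is homogeneous of degree $(\theta,h)>0$. Its zero set has
pure dimension $|\theta|-1$, and by Lemma~\ref{boundary} it lies in
$\bigsqcup_{0\leq\mu<\theta}\Sch_\mu$. So each component of the zero set is $Z'\cap T_0$ for some
$i$ and some $Z'\in\MV_{\theta-\alpha_i}$. Now~\eqref{hilbert} and Proposition~\ref{chevalley}
give
\begin{equation*}
(\theta,h)\,\eps_\theta(h)(Z)=\sum_i\sum_{Z'\in\MV_{\theta-\alpha_i}}
q_i\,m(Z;C_i,Z')\,\eps_{\theta-\alpha_i}(h)(Z').
\end{equation*}
By Proposition~\ref{product} this is~\eqref{rec} evaluated at $Z$.
\end{proof}

\subsection{Serre relations}
Let $\fl\subset\CA$ be the Lie subalgebra generated by the $e_i$. It is graded by $\Lambda^\pos$.

\begin{lem}
\label{serre}
\textup{(a)} The natural map $U(\fl)\to\CA$ is an injective morphism of graded bialgebras.

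\textup{(b)} There is a graded surjection of Lie algebras $\nvee\to\fl$ that sends the Chevalley
generators to the $e_i$.
\end{lem}

\begin{proof}
(a) We recall the standard argument. The $e_i$ are primitive, by the grading and the counit
axiom. Hence $\fl$ consists of primitive elements, and the map is a morphism of bialgebras.
Suppose that $u$ is a nonzero homogeneous element of the kernel, of least height. Then
$\Delta u-u\otimes1-1\otimes u$ maps to zero, and it involves only components of smaller height,
on which the map is injective. So $u$ is primitive in $U(\fl)$. In characteristic zero this means
$u\in\fl$, a contradiction.

(b) Let $i\neq j$ and $n=1-\langle\alpha_i^\vee,\alpha_j\rangle$. For $k\geq0$, the element
$\alpha_j+k\alpha_i$ lies in $R^+$ exactly when $k<n$. So $\dim\CA_{\alpha_j+n\alpha_i}=n$
by~\eqref{count}. Suppose that $(\ad e_i)^ne_j\neq0$. Then $e_i$ and the elements
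$(\ad e_i)^ke_j$, $0\leq k\leq n$, are nonzero and have distinct degrees. By the
Poincar\'e-Birkhoff-Witt theorem and (a), the $n+1$ products $e_i^{n-k}\cdot(\ad e_i)^ke_j$ are
linearly independent in $\CA_{\alpha_j+n\alpha_i}$, which is impossible. So the $e_i$ satisfy the
Serre relations, and these are defining relations for $\nvee$.
\end{proof}

\subsection{Location of the poles}
By Lemma~\ref{serre}(b), we have $\fl=\bigoplus_{\beta\in R'}\fl_\beta$ for a subset
$R'\subset R^+$, with each $\fl_\beta$ a line. Let $P$ be the ring obtained from $\BC[\ft]$ by
inverting the roots $\beta^\vee$, $\beta\in R'$.

\begin{lem}
\label{poles}
For every $Z\in\MV_\theta$, the function $h\mapsto\eps_\theta(h)(Z)$ on strictly dominant
coweights is the restriction of an element of $P$.
\end{lem}

\begin{proof}
Consider the algebra $\widehat\CA=\prod_\theta P\otimes\CA_\theta$. Let $\partial$ be its
$P$-linear derivation that multiplies the component of degree $\theta$ by the linear function
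$(\theta,\cdot)\in P$. For $k\geq1$ put $L_k=P\otimes\bigoplus_{|\beta|\geq k}\fl_\beta$.
By~\eqref{form} and the definition of $P$, the map $\partial$ is bijective on $L_k$.

We claim that for every $\eta\in L_k$ the equation $\partial u=\eta u$ has a solution
$u\in\widehat\CA$ with $u_0=1$. We use descending induction on $k$. For large $k$ we have $L_k=0$,
and $u=1$ is a solution. In general, take $\xi\in L_k$ with $\partial\xi=\eta$ and substitute
$u=\exp(\xi)u'$. The equation becomes $\partial u'=\eta'u'$. By the usual formula for the
derivative of an exponential,
\begin{equation*}
\eta'=\exp(-\xi)\,\eta\exp(\xi)-\exp(-\xi)\,\partial\exp(\xi)
=\sum_{n\geq1}\Big(\frac1{n!}-\frac1{(n+1)!}\Big)(-\ad\xi)^n\eta.
\end{equation*}
This lies in $L_{k+1}$, and the claim follows.

Take $\eta=\sum_iq_ie_i\in L_1$, and evaluate a solution $u$ at a strictly dominant $h$. The
elements $u_\theta(h)\in\CA_\theta$ satisfy the recursion~\eqref{rec}, and $u_0(h)=1$. Since
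$(\theta,h)>0$ for $\theta\neq0$, these conditions determine them. So
$\eps_\theta(h)=u_\theta(h)$, where $u_\theta\in P\otimes\CA_\theta$.
\end{proof}

\begin{lem}
\label{schubert}
There is a cycle $Z\in\MV_{4\rho}$ such that, for all strictly dominant $h$,
\begin{equation*}
\eps_{4\rho}(h)(Z)=\prod_{\alpha\in R^+}
\langle\alpha^\vee,h\rangle^{-\langle\alpha^\vee,2\rho\rangle}.
\end{equation*}
\end{lem}

\begin{proof}
Put $\lambda=2\rho$. The orbit $\Gr^\lambda=G(\CO)z^\lambda$ is smooth, irreducible and open in
its closure. Its dimension is $\sum_{\alpha\in R^+}\langle\alpha^\vee,\lambda\rangle=|2\lambda|$.
It contains $z^{-\lambda}$, as $-\lambda$ is Weyl conjugate to $\lambda$. The tangent space to
$N_-(\CO)z^{-\lambda}$ at $z^{-\lambda}$ is
\begin{equation*}
\bigoplus_{\alpha\in R^+}\mathfrak g_{-\alpha^\vee}\otimes
\CO/z^{\langle\alpha^\vee,\lambda\rangle}\CO.
\end{equation*}
So the orbit $N_-(\CO)z^{-\lambda}\subset T_{-\lambda}$ is open in $\Gr^\lambda$. In the same way
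$N(\CO)z^\lambda\subset S_\lambda$ is open in $\Gr^\lambda$. Thus $Z=z^\lambda\ol\Gr{}^\lambda$
has dimension $|2\lambda|$, and a dense open subset of it lies in $S_{2\lambda}\cap T_0$.
Therefore $Z\in\MV_{2\lambda}$.

The cone $Z\cap T_0$ is smooth at its vertex $z^0$, so its coordinate ring is a graded polynomial
ring. By the description of the tangent space, each $\alpha\in R^+$ contributes
$\langle\alpha^\vee,\lambda\rangle$ generators of degree $\langle\alpha^\vee,h\rangle$.
\end{proof}

\subsection{Schieder's conjecture}

\begin{thm}
\label{main}
There is an isomorphism of graded bialgebras $U(\nvee)\xrightarrow{\ \sim\ }\CA$ that sends the
Chevalley generators to the elements $e_i$.
\end{thm}

\begin{proof}
The strictly dominant coweights are Zariski dense in $\ft$. So Lemmas~\ref{poles}
and~\ref{schubert} show that the polynomial
$\prod_{\alpha\in R^+}(\alpha^\vee)^{\langle\alpha^\vee,2\rho\rangle}$ is invertible in $P$. All
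the exponents are positive. By unique factorization, every positive root $\alpha^\vee$ is
proportional to some $\beta^\vee$ with $\beta\in R'$. The root system is reduced, so $R'=R^+$.
Hence the surjection $\nvee\to\fl$ of Lemma~\ref{serre}(b) is an isomorphism.
Lemma~\ref{serre}(a) now gives an injective morphism of graded bialgebras $U(\nvee)\to\CA$. It is
bijective by~\eqref{count}.
\end{proof}

\section{Arbitrary reductive groups}
\label{five}

For general $G$, the local model is defined through a central extension
$1\to\CZ\to\widehat G\to G\to1$, where $\CZ$ is a torus and $[\widehat G,\widehat G]$ is simply
connected. The stack $\Vin_{\widehat G}/\CZ$ then takes the place of the Vinberg semigroup of $G$;
see~\cite[\S7]{s1} and~\cite[\S5.3]{fkm}. If $\widehat B$ is the preimage of $B$, then
\begin{equation*}
N_-\backslash(\oVin_{\widehat G}/\CZ)/B=N_-\backslash\oVin_{\widehat G}/\widehat B.
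\end{equation*}
So the two families of~\S\ref{bialgebra} are the same for $G$ and for $\widehat G$. The map
$\Gr_{\widehat G}\to\Gr_G$ identifies the reduced neutral components, and with them the varieties
$\Sch_\theta\subset\bSch_\theta$ and their $\BG_m$-actions. Thus $G$ and $\widehat G$ have the
same bialgebra $\CA$. They also have the same Lie algebra $\nvee$. Therefore Theorem~\ref{main}
holds for every connected complex reductive group.

\begin{thebibliography}{BFGM}

\bibitem[A]{an} J.~E.~Anderson, {\em A polytope calculus for semisimple groups},
Duke Math.\ J.\ {\bf 116} (2003), 567--588.

\bibitem[BaG]{bag} P.~Baumann, S.~Gaussent, {\em On Mirkovi\'c-Vilonen cycles and crystal
combinatorics}, Represent.\ Theory {\bf 12} (2008), 83--130.

\bibitem[BKK]{bkk} P.~Baumann, J.~Kamnitzer, A.~Knutson, {\em The Mirkovi\'c-Vilonen basis and
Duistermaat-Heckman measures} (with an appendix by A.~Dranowski, J.~Kamnitzer and
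C.~Morton-Ferguson), Acta Math.\ {\bf 227} (2021), 1--101; arXiv:1905.08460.

\bibitem[BFGM]{bfgm} A.~Braverman, M.~Finkelberg, D.~Gaitsgory, I.~Mirkovi\'c,
{\em Intersection cohomology of Drinfeld's compactifications}, Selecta Math.\ (N.S.) {\bf 8}
(2002), 381--418; Erratum, {\bf 10} (2004), 429--430.

\bibitem[Bri]{bri} M.~Brion, {\em Equivariant Chow groups for torus actions},
Transform.\ Groups {\bf 2} (1997), 225--267.

\bibitem[D]{de} P.~Deligne, {\em La formule de dualit\'e globale}, SGA~4, Expos\'e~XVIII,
Lecture Notes in Math.\ {\bf 305}, Springer (1973).

\bibitem[DG1]{dg1} V.~Drinfeld, D.~Gaitsgory, {\em Geometric constant term functor(s)},
Selecta Math.\ (N.S.) {\bf 22} (2016), 1881--1951.

\bibitem[DG2]{dg2} V.~Drinfeld, D.~Gaitsgory, {\em On a theorem of Braden},
Transform.\ Groups {\bf 19} (2014), 313--358.

\bibitem[FFKM]{ffkm} B.~Feigin, M.~Finkelberg, A.~Kuznetsov, I.~Mirkovi\'c, {\em Semi-infinite
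flags.~II. Local and global intersection cohomology of quasimaps' spaces},
Amer.\ Math.\ Soc.\ Transl.\ Ser.~2 {\bf 194} (1999), 113--148.

\bibitem[FKM]{fkm} M.~Finkelberg, V.~Krylov, I.~Mirkovi\'c, {\em Drinfeld-Gaitsgory-Vinberg
interpolation Grassmannian and geometric Satake equivalence} (with an appendix by D.~Gaitsgory),
J.~Topol.\ {\bf 13} (2020), 683--729; arXiv:1805.07721.

\bibitem[F]{fu} W.~Fulton, {\em Intersection theory}, 2nd ed., Springer (1998).

\bibitem[Ka]{ka} J.~Kamnitzer, {\em Mirkovi\'c-Vilonen cycles and polytopes},
Ann.\ of Math.\ (2) {\bf 171} (2010), 245--294.

\bibitem[Kn]{kn} A.~Knutson, {\em A compactly supported formula for equivariant localization and
simplicial complexes of Bia{\l}ynicki-Birula decompositions}, arXiv:0801.4092.

\bibitem[MV]{mv} I.~Mirkovi\'c, K.~Vilonen, {\em Geometric Langlands duality and representations
of algebraic groups over commutative rings}, Ann.\ of Math.\ (2) {\bf 166} (2007), 95--143.

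\bibitem[S1]{s1} S.~Schieder, {\em The Harder-Narasimhan stratification of the moduli stack of
$G$-bundles via Drinfeld's compactifications}, Selecta Math.\ (N.S.) {\bf 21} (2015), 763--831.

\bibitem[S2]{s2} S.~Schieder, {\em Monodromy and Vinberg fusion for the principal degeneration of
the space of $G$-bundles}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4) {\bf 52} (2019), 821--866;
arXiv:1701.01898.

\bibitem[V]{v} E.~B.~Vinberg, {\em On reductive algebraic semigroups},
Amer.\ Math.\ Soc.\ Transl.\ Ser.~2 {\bf 169} (1995), 145--182.

\end{thebibliography}
\end{document}
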